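\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\te}{\otimes}
\newcommand{\sus}{\subseteq}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\rD}{\widetilde{\Delta}}
\newcommand{\jn}{\triangleleft}
\newcommand{\blk}{\mathsf{b}}
\newcommand{\eul}{\mathsf{e}}
\newcommand{\emp}{\mathsf{z}}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}

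\title[Cointeractions for the restriction-descent bialgebra]
{Cointeractions for the restriction-descent bialgebra of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the restriction-descent Hopf algebra of hypergraphs, due to
M.~Aguiar and F.~Ardila, is a double bialgebra over the integers, and hence
over every field. This answers a question of K.~Ebrahimi-Fard and
G.~Fl{\o}ystad. The associated polynomial counts the colorings in which every
edge attains its largest color only once. Over $\ZZ$ and over every field we
determine all characters which can be the counit of the second coproduct, also
for simple hypergraphs.

For hypergraphs with multiple edges we find the limits of this result. The
cointeraction can be extended to hypergraphs with empty edges exactly in
characteristic zero. Whatever its counit, the second coproduct never has only
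non-negative coefficients, and it is never of extraction-contraction type.
\end{abstract}

\keywords{hypergraph, double bialgebra, cointeraction, cofree coalgebra,
chromatic polynomial}
\subjclass[2020]{Primary: 16T30, 05C65; Secondary: 16T10, 05C15}

\maketitle

\section{Introduction}

We construct a cointeraction for the restriction-descent bialgebra of
hypergraphs, and explain why extraction and contraction cannot produce one.

A hypergraph induces two hypergraphs on a subset of its vertices. The
\emph{restriction} keeps the edges inside the subset, and the \emph{descent}
intersects all edges with it. Splitting the vertex set in two, one gets three
coproducts, up to the order of the factors: restriction-restriction,
descent-descent, and restriction-descent.

The main theorem of K.~Ebrahimi-Fard and G.~Fl{\o}ystad \cite[Thm.~4.4]{EF}
provides the first of these with a cointeracting coproduct. The result is a
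double bialgebra in the sense of L.~Foissy \cite{Fo22}, and its canonical
morphism to $\QQ[x]$ is the chromatic polynomial. Foissy \cite{Fo-Hyp} did the
same for the second. The third is the coproduct of M.~Aguiar and F.~Ardila
\cite{AA},
\[ \Delta'(h)=\sum_{U\sus V} h|_U\te h/U , \]
on the span $H^\circ$ of hypergraphs without empty edges. Here $h/U$ is the
descent to $V\setminus U$. It is the only one of the three which is not
cocommutative.

In \cite[Subsec.~8.4]{EF} it is asked whether $(H^\circ,\mu,\Delta')$ has a
cointeraction, and if not, for what reason. The evidence has been negative. The
obvious candidate fails on a single edge \cite{EF}, and Foissy
\cite[Sec.~2]{Fo-Hyp} proves non-existence under additional hypotheses. For
extended generalized permutahedra, which include the polytopes of hypergraphs,
Fl{\o}ystad and D.~Manchon \cite{FM} obtain a cointeraction in the different
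sense of measuring algebras. It uses tangent cones, and so leaves the class of
hypergraphs.

\medskip
The answer is nevertheless positive. We treat $H^\circ$ together with two
quotients: $H^s$, where multiplicities of edges are forgotten, and the Hopf
algebra $H^f$ of \cite{Fo-Hyp}, where singleton edges are disregarded as well.
The \emph{basic character} $\beta$ takes the value $1$ on hypergraphs all of
whose edges are singletons, and $0$ on the others. We write
$\zeta(h)=s^{|V|}t^{|E|}$, with the convention $t^2=t$ for $H^s$ and $t=1$ for
$H^f$.

\begin{theorem}\label{thm:A}
Let $B$ be one of $H^\circ$, $H^s$, $H^f$.
\begin{itemize}
\item[a.] There is a coproduct $\delta'$ with integer coefficients and counit
$\beta$ such that $(B,\mu,\Delta',\delta')$ is a double bialgebra. The
associated polynomial counts the colorings $V\to\{1,\dots,n\}$ such that every
edge has exactly one vertex of largest color.
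\item[b.] Let $R$ be $\ZZ$ or a field, and $\omega$ a character of $R\te B$. If
$R$ is a field of characteristic zero, then $\omega$ is the counit of a
coproduct making $(R\te B,\mu,\Delta')$ a double bialgebra if and only if
$\omega(q)=1$ for some primitive element $q$. In the other cases this holds if
and only if $\omega(q)=1$ for some primitive element $q$ with $\zeta(q)=0$.
\end{itemize}
\end{theorem}

The polynomial in part a is that of Aval, Karaboghossian and Tanasa \cite{AKT}.

\begin{example}\label{ex:intro}
Let $\bullet_m$ be one vertex with $m$ singleton edges, and $T_n$ one edge on
$n$ vertices. The coproduct that we define over $\QQ$ in Section \ref{sec:zero}
has $\delta'(\bullet_m)=\bullet_m\te\bullet_m$ and
\begin{align*}
\delta'(T_2)&={\bullet_0}{\bullet_1}\te T_2+T_2\te{\bullet_1},\\
\delta'(T_3)&={\bullet_0^2}{\bullet_1}\te T_3
 +\tfrac32\,{\bullet_0}T_2\te T_2+T_3\te{\bullet_1} .
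\end{align*}
\end{example}

The theorem of \cite{EF} also makes the span $H$ of all hypergraphs, with empty
edges allowed, a comodule bialgebra over $H^\circ$. For $\Delta'$ this part
depends on the field.

\begin{theorem}\label{thm:B}
Let $\kk$ be a field. There is a double bialgebra
$(\kk\te H^\circ,\mu,\Delta',\delta')$ such that $\delta'$ extends to a coaction
making $(\kk\te H,\mu,\Delta')$ a comodule bialgebra, if and only if $\kk$ has
characteristic zero. The counit may then be taken to be $\beta$.
\end{theorem}

Our last result accounts for the earlier negative evidence. It makes no
assumption on the counit.

\begin{theorem}\label{thm:C}
Let $(\kk\te H^\circ,\mu,\Delta',\delta')$ be a double bialgebra over a field
$\kk$.
\begin{itemize}
\item[a.] The coproduct $\delta'$ is not of contraction type
(Definition \ref{def:contr}).
\item[b.] If $\kk\sus\RR$, then $\delta'$ has a negative coefficient in the
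basis of hypergraphs.
\end{itemize}
\end{theorem}

The cointeraction axioms are unchanged when $\Delta'$ is replaced by its
opposite, and they are carried along by dualization and complementation. So
these results apply to all eight restriction-descent bialgebras of \cite{EF}.

\medskip
The article is organized as follows. Section \ref{sec:hyp} defines the
bialgebras. Section \ref{sec:coint} describes a cointeraction as a family of
endomorphisms indexed by characters. Section \ref{sec:fact} proves a unique
factorization of hypergraphs, and uses it to construct endomorphisms. Sections
\ref{sec:zero} and \ref{sec:int} give the cointeractions, in characteristic
zero and over the integers. Section \ref{sec:obs} contains the obstructions.

\section{The restriction-descent bialgebras}\label{sec:hyp}

We define the three Hopf algebras, and fix notation for characters and
primitive elements.

\subsection{Hypergraphs}
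Unless otherwise stated, a \emph{hypergraph} $h=(E,V)$ is a finite set $V$ with
a finite multiset $E$ of non-empty subsets of $V$. For $U\sus V$, the hypergraph
$h|_U$ has vertex set $U$ and the edges $e\sus U$. The hypergraph $h/U$ has
vertex set $V\setminus U$ and an edge $e\setminus U$ for each edge
$e\not\sus U$. Let $H^\circ$ be the free abelian group on isomorphism classes
of hypergraphs. With the disjoint union $\mu$ and the coproduct $\Delta'$ it is
a Hopf algebra \cite{AA,EF}. Its counit $\eps$ vanishes on hypergraphs with
$V\neq\emptyset$.

A hypergraph is \emph{simple} if it has no repeated edges. Forgetting
multiplicities gives a quotient Hopf algebra $H^s$, with basis the simple
hypergraphs. Adding all singletons as edges gives a further quotient $H^f$,
with basis the simple hypergraphs containing all singletons. Its coproduct is
denoted $\Delta^{(\subset,\cap)}$ in \cite{Fo-Hyp}.

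Throughout, $B$ is one of $H^\circ,H^s,H^f$, and hypergraphs are taken from its
basis. We grade $H^\circ$ by $\deg h=|V|+|E|$, and the other two by
$\deg h=|V|$. Then $B$ is a connected graded Hopf algebra of finite rank in each
degree. It is a polynomial ring, whose variables are the connected hypergraphs.

Allowing empty edges gives the ring $H=H^\circ[\emp]$, where $\emp$ is the empty
edge. Its coproduct \cite[Subsec.~8.1]{EF} is given by
\begin{equation}\label{eq:H}
\emp\mapsto\emp\te\emp,\qquad
h\mapsto\sum_{U\sus V}h|_U\te \emp^{\,|E(h|_U)|}\,(h/U)\quad\text{for }h\in H^\circ .
\end{equation}

\subsection{Characters and primitive elements}
Rings of coefficients are commutative. We write $B_R=R\te B$, and $B_R^+$ for
the kernel of $\eps$. On $B_R^+$ let $\rD x=\Delta'x-x\te1-1\te x$. Its kernel is
$\Prim B_R$. A \emph{character} is an $R$-algebra morphism $B_R\to R$.
Convolution with respect to $\Delta'$ is written $*$, composition of maps is
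written as juxtaposition, and $h^*(x)$ is the coefficient of $h$ in $x$.

For $H^\circ,H^s,H^f$ respectively, let $\Lambda$ be the ring $\ZZ[t]$,
$\ZZ[t]/(t^2-t)$, $\ZZ[t]/(t-1)$. An algebra morphism
$\psi=\psi(s):B_R\to\Lambda_R[s]$ is \emph{additive} if
\[ \psi(0)=\eps,\qquad \psi(s)*\psi(s')=\psi(s+s'). \]
Each edge goes to exactly one of $h|_U$ and $h/U$, so
$\zeta(h)=s^{|V|}t^{|E|}$ is additive. Let
\[ P_R=\{x\in\Prim B_R\mid \zeta(x)=0\},\qquad P=P_\ZZ . \]

\begin{example}\label{ex:q}
On the vertices $a,b$ let $h_1$ have the edges $\{a\},\{a,b\}$, and let $h_2$
have the edge $\{a,b\}$ twice. Then
\[ \rD(\bullet_1^2)=2\,{\bullet_1}\te{\bullet_1},\quad
\rD h_1={\bullet_1}\te{\bullet_1}+{\bullet_0}\te{\bullet_2},\quad
\rD h_2=2\,{\bullet_0}\te{\bullet_2} . \]
So $q={\bullet_1^2}-2h_1+h_2$ is in $P$, and $\beta(q)=1$. The same holds for the
images of $q$ in $H^s$ and $H^f$.
\end{example}

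\section{Cointeracting bialgebras}\label{sec:coint}

We recall double bialgebras, with the left coactions of \cite{EF}, and restate
the axioms in the form that we shall verify.

Let $(B_R,\mu,\delta)$ be a bialgebra with counit $\omega$. A bialgebra
$(A,\Delta,\eps)$ is a \emph{comodule bialgebra} over it if it has a coaction
$\delta:A\to B_R\te A$ which is an algebra morphism, and
\begin{equation}\label{eq:coint}
(\id\te\eps)\delta=\eta\eps,\qquad
(\id\te\Delta)\delta=m_{13,2,4}(\delta\te\delta)\Delta .
\end{equation}
Here $\eta$ is the unit, and $m_{13,2,4}$ multiplies the first and third factors.
If this holds for $A=(B_R,\Delta')$ with the coproduct $\delta$ as coaction, then
$(B_R,\mu,\Delta',\delta)$ is a \emph{double bialgebra}.

\begin{lemma}\label{lem:crit}
To give such a double bialgebra with counit $\omega$ is the same as to give, for
each $R$-algebra $S$ and each character $c$ of $B_S$, a bialgebra endomorphism
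$\phi_c$ of $(B_S,\mu,\Delta')$, naturally in $S$, such that
\begin{equation}\label{eq:crit}
\phi_\omega=\id,\qquad \omega\phi_c=c,\qquad \phi_b\phi_c=\phi_{b\phi_c}.
\end{equation}
The correspondence is $\phi_c=(c\te\id)\delta$.
\end{lemma}

\begin{proof}
Take $S=B_R$, and the character $c$ given by the identity of $B_R$. Restricting
$\phi_c$ to $1\te B_R$ gives an algebra morphism $\delta:B_R\to B_R\te B_R$. By
naturality $\phi_c=(c\te\id)\delta$ for all $S$ and $c$. The equations
\eqref{eq:coint} say that all $\phi_c$ are coalgebra morphisms. The first two
equations of \eqref{eq:crit} are the counit axioms. The third is
coassociativity, since its sides are $(c\te b\te\id)(\id\te\delta)\delta$ and
$(c\te b\te\id)(\delta\te\id)\delta$.
\end{proof}

By \cite[Thm.~3.9]{Fo22}, a connected double bialgebra over a field $\kk$ of
characteristic zero has a unique double bialgebra morphism to $\kk[x]$, where
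$x$ is primitive for the first coproduct and group-like for the second. It sends
$h$ to the polynomial whose value at $n$ is $\omega^{*n}(h)$. This is the
\emph{associated polynomial}.

Now $\beta^{*n}(h)$ is a sum over the colorings $V\to\{1,\dots,n\}$. In the
iterated coproduct each edge is cut down to its vertices of largest color. So
for the counit $\beta$ the associated polynomial is the one described in Theorem
\ref{thm:A}a.

\section{Factorization of hypergraphs}\label{sec:fact}

We introduce a non-commutative join of hypergraphs and prove unique
factorization for it. This gives a presentation of the dual of $B$, and from
this a large supply of endomorphisms of $B$.

The method is the one by which H.~Crapo and W.~Schmitt \cite{CS} prove that the
minor coalgebra of matroids is cofree. For $H^\circ$ the factorization is a
variant of the canonical decomposition of bipartite graphs \cite{FGV}, applied to
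the incidence graph.

\subsection{Joins and cuts}
Let $h_1,h_2$ have disjoint vertex sets $V_1,V_2$. Their \emph{join}
$h_1\jn h_2$ has vertex set $V_1\cup V_2$. It has the edges of $h_1$, and for each
edge $e$ of $h_2$:
\begin{itemize}
\item for $H^\circ$, the edge $V_1\cup e$,
\item for $H^s$ and $H^f$, all the edges $A\cup e$ with $A\sus V_1$.
\end{itemize}
The join is associative. A subset $U\sus V$ is a \emph{cut} of $h$ if
$h=h|_U\jn h/U$. For $H^\circ$ this means that each edge contains $U$ or is
contained in $U$. In the simple cases it means that $W(A)=W(A\setminus U)$ for
all $A\not\sus U$, where $W$ is the indicator function of the set of edges.

A hypergraph is \emph{irreducible} if it has at least two vertices, and no cuts
but $\emptyset$ and $V$. A vertex is \emph{isolated} if it is on no edge. The
complement of such a vertex is a cut, so an irreducible hypergraph has no
isolated vertex.

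The \emph{blocks} $\blk_{n,j}$ are the following hypergraphs on $n\geq1$
vertices.
\begin{itemize}
\item For $H^\circ$, the block $\blk_{n,j}$ has $j\geq0$ edges, all equal to $V$.
A pair $(\blk_{n,0},\blk_{m,j})$ is called \emph{mergeable}.
\item For $H^s$, the block $\blk_{n,0}$ has no edges, and $\blk_{n,1}$ has all
non-empty subsets as edges. For $H^f$ only $\blk_{n,1}$ occurs. A pair
$(\blk_{n,j},\blk_{m,j})$ is called \emph{mergeable}.
\end{itemize}
The join of a mergeable pair is $\blk_{n+m,j}$. In a block every subset is a cut.
A sequence of blocks and irreducible hypergraphs is \emph{normal} if no two
consecutive terms form a mergeable pair.

\begin{proposition}\label{pro:fact}
For each hypergraph $h$ there is a unique ordered partition $(V_1,\dots,V_r)$ of
$V$ such that $h=h_1\jn\cdots\jn h_r$ for a normal sequence of hypergraphs $h_i$
on the sets $V_i$.
\end{proposition}

\begin{proof}
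1. For existence, split $h$ along cuts until each factor is irreducible or has
one vertex. Then merge blocks as long as possible.

For uniqueness let $C_i=V_1\cup\dots\cup V_i$. We show that $C_0,\dots,C_r$ are
precisely the cuts which are comparable, for inclusion, with every cut. For
$A\sus V_i$, the set $C_{i-1}\cup A$ is a cut of $h$ if and only if $A$ is a cut
of $h_i$. If this holds with $\emptyset\neq A\neq V_i$, then $h_i$ is a block,
and $C_{i-1}\cup(V_i\setminus A)$ is a cut incomparable with $C_{i-1}\cup A$. So a
cut comparable with all cuts is one of the $C_i$.

Conversely, suppose a cut $U$ is incomparable with $C_i$. Choose
$a\in C_i\setminus U$ and $b\in U\setminus C_i$. We show that $(h_i,h_{i+1})$ is
mergeable, a contradiction.

\smallskip\noindent
2. Consider $H^\circ$. An edge contained in $C_i$ does not contain $U$, so it is
contained in $U$ and misses $a$. If $a\in V_i$, it is thus isolated in $h_i$. If
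$a\in C_{i-1}$, then $h_i$ has no edges. In both cases $h_i$ is some
$\blk_{n,0}$.

An edge not contained in $C_i$ contains $a$, so it contains $U$, and hence $b$.
If $b\in V_{i+1}$, it is thus on all edges of $h_{i+1}$. Otherwise $h_{i+1}$ has
no edges. In both cases a single vertex is a cut of $h_{i+1}$, which is
therefore a block.

\smallskip\noindent
3. Consider the simple cases, and let $j=W(\{b\})$. The cuts $U$ and $C_i$ give
\begin{align*}
W(A)&=W(A\cup\{b\})=j &&\text{if } a\in A\sus C_i,\\
W(A)&=W(A\cup\{a\})=W(A\cup\{a,b\})=W(A\cup\{b\})
 &&\text{if }\emptyset\neq A\sus V\setminus C_i .
\end{align*}
If $a\in V_i$, then $V_i\setminus\{a\}$ is a cut of $h_i$ and $W(\{a\})=j$. If
$a\in C_{i-1}$, then $W(A)=W(A\cup\{a\})=j$ for all non-empty $A\sus V_i$. In both
cases $h_i$ is some $\blk_{n,j}$. If $b\in V_{i+1}$, then $\{b\}$ is a cut of
$h_{i+1}$. Otherwise $W(A)=W(A\cup\{b\})=j$ for all non-empty $A\sus V_{i+1}$. In
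both cases $h_{i+1}$ is some $\blk_{m,j}$.
\end{proof}

Over the integers we shall need to know that there are many irreducible
hypergraphs. Let $r_n$ be the number of their isomorphism classes in degree $n$.

\begin{lemma}\label{lem:rank}
We have $r_n\geq 2\sum_{d\mid n,\ d<n}r_d$, and the $r_n$ are unbounded.
\end{lemma}

\begin{proof}
Suppose $h$ has no isolated vertex and has a cut $U\neq\emptyset,V$. Each vertex
outside $U$ is then on an edge containing $U$, so $h$ is connected. Hence a
disconnected hypergraph without isolated vertices is irreducible. In particular
some $r_n$ is positive, and unboundedness follows from the inequality.

Let $g$ be irreducible of degree $d$, a proper divisor of $n$, and put
$m=n-d\geq n/2$. We choose two connected hypergraphs of degree $m$ which have no
isolated vertex and are not irreducible. For $H^\circ$, an irreducible hypergraph
has at least two edges, so $m\geq d\geq4$, and we take $\bullet_{m-1}$ and
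$T_{m-1}$. In the simple cases with $n\neq4$ we have $m\geq3$. We take
$\blk_{m,1}$, and $\blk_{m,1}$ with one edge $\{a,b\}$ removed; in the latter
$\{a,b\}$ is a cut.

The disjoint union of $g$ with either one is irreducible of degree $n$. The added
component is the only component of degree $\geq n/2$ which is not irreducible. So
all these unions are distinct.

It remains to treat $n=4$ in the simple cases. A hypergraph on $\{a,b\}$ is
irreducible only if $W(\{a\})=W(\{b\})\neq W(\{a,b\})$, so $r_2\leq2$. The four
disconnected unions of blocks $\blk_{m,1}$ give $r_4\geq4$.
\end{proof}

\subsection{The dual ring}
Let $B^*$ be the graded dual of $B$, a ring under convolution. Give $\Lambda$ the
basis $\lambda_j=t^j$ for $H^\circ$, the basis $\lambda_0=1-t$, $\lambda_1=t$ for
$H^s$, and the basis $\lambda_1=1$ for $H^f$. Define $Z_{n,j}\in B^*$ by
\[ \zeta=\eps+\sum_{n\geq1}Z_ns^n,\qquad Z_n=\sum_jZ_{n,j}\lambda_j . \]
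For $H^\circ$, this $Z_{n,j}$ is the indicator of having $n$ vertices and $j$
edges. In the simple cases $Z_{n,0}=\blk_{n,0}^*$, and $Z_{n,1}$ is the indicator
of having $n$ vertices. Additivity of $\zeta$ says that
\begin{equation}\label{eq:rel}
Z_n*Z_m=\binom{n+m}{n}Z_{n+m}\qquad(n,m\geq1).
\end{equation}

\begin{proposition}\label{pro:pres}
The ring $B^*$ is generated by the $Z_{n,j}$ and the $g^*$ with $g$ irreducible.
The coefficients of the $\lambda_j$ in \eqref{eq:rel} are defining relations.
Consequently $\QQ\te B^*$ is the free associative algebra on the $Z_{1,j}$ and
the $g^*$.
\end{proposition}

\begin{proof}
Match $Z_{n,j}$ with $\blk_{n,j}$, and $g^*$ with $g$. Call a word in the
generators normal if the corresponding sequence is normal.

The normal words span the ring defined by the presentation. In the simple cases
a relation shortens any word which is not normal. For $H^\circ$ we use
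\[ Z_{n,0}*Z_{m,j}=\binom{n+m}{n}Z_{n+m,j}-\sum_{i=1}^jZ_{n,i}*Z_{m,j-i}. \]
Each new word is shorter, or has the same length and a lexicographically larger
sequence of second indices. There are finitely many words in each degree, so the
rewriting stops.

It now suffices to show that the normal words form a basis of $B^*$. Let
$\|h\|=\sum_{e\in E}|e|$. Let $u$ be the word of a normal sequence
$(h_1,\dots,h_r)$ with join $h_u$. The value $u(h)$ counts the ordered partitions
of $V$ whose term $h_1'\te\dots\te h_r'$ in the iterated coproduct is not
annihilated by the letters of $u$. For such a partition
\[ \|h\|\leq\|h_1'\jn\cdots\jn h_r'\|\leq\|h_u\|, \]
since each step only enlarges edges (for $H^\circ$) or adds edges (in the simple
cases). Equality holds throughout only if $h=h_1'\jn\cdots\jn h_r'$ and
$h_i'\cong h_i$ for all $i$. By Proposition \ref{pro:fact}, the word $u$ is
therefore $h_u^*$ plus a combination of $h^*$ with $\|h\|<\|h_u\|$, and
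$u\mapsto h_u$ is a bijection onto the basis of $B$. So the normal words form a
basis.

Over $\QQ$ the relations \eqref{eq:rel} are equivalent to $Z_n=Z_1^{*n}/n!$, which
gives the last statement.
\end{proof}

\subsection{Endomorphisms}
An element $w\in B_R^+\te B_R^+$ is a \emph{cocycle} if
$(\rD\te\id)w=(\id\te\rD)w$.

\begin{lemma}\label{lem:int}
Let $w$ be a cocycle.
\begin{itemize}
\item[a.] Let $f\in s\Lambda_R[s]$ satisfy
$(\zeta(s)\te\zeta(s'))w=f(s+s')-f(s)-f(s')$ in $\Lambda_R[s,s']$. Then there is
$y\in B_R^+$ with $\rD y=w$ and $\zeta(y)=f$.
\item[b.] There are homogeneous elements $\hat g\in P$, dual to the functionals
$g^*$ with $g$ irreducible, which form a basis of $P_R$ for every $R$.
\item[c.] If $R$ is a $\QQ$-algebra, then $w=\rD y$ for some $y$. The $\hat g$ and
the hypergraphs with one vertex form a basis of $\Prim B_R$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{pro:pres}, an element of $B_R^+$ is an $R$-valued function on
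non-empty words which vanishes in large degree, and whose linear extension
vanishes on the ideal of relations.

Define $y$ on a concatenation of non-empty words by $y(uu')=(u\te u')(w)$. Since
$w$ is a cocycle, this does not depend on where the word is split. Let
$y(Z_{n,j})$ be the coefficient of $s^n\lambda_j$ in $f$. Let the $y(g^*)$ be
arbitrary, almost all zero. The hypothesis on $f$ says that $y$ vanishes on each
relation. It vanishes on a relation multiplied by non-empty words, because the
relation is zero in $B^*$. This proves a.

Taking $w=0$ and $f=0$ shows that the $g^*$ are coordinates on $P_R$, which gives
b. For c, argue in the same way with the free generators of $\QQ\te B^*$.
\end{proof}

For $H^\circ$ the module $P$ is also graded by the number of edges. So $\hat g$ is
a combination of hypergraphs with as many edges as $g$, that is, at least two.

In the next statement $Y$ is a commutative $R$-algebra, not necessarily with
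unit. A \emph{multiplicative} map $B_R^+\to Y$ is a linear map respecting
products.

\begin{proposition}\label{pro:univ}
Let $\gamma,\gamma':B_R^+\to Y$ be multiplicative.
\begin{itemize}
\item[a.] Suppose $\gamma$ maps $P_R$ bijectively to $Y$, and let $\psi$ be
additive. There is a unique bialgebra endomorphism $F$ of $B_R$ with
$\zeta F=\psi$ and $\gamma F=\gamma'$.
\item[b.] Suppose $R$ is a $\QQ$-algebra and $\gamma$ maps $\Prim B_R$ bijectively
to $Y$. There is a unique bialgebra endomorphism $F$ of $B_R$ with
$\gamma F=\gamma'$.
\end{itemize}
\end{proposition}

\begin{proof}
a. Consider two coalgebra morphisms from a connected graded coalgebra to $B_R$,
preserving $1$, with the same composites with $\zeta$ and $\gamma$. If they agree
below degree $n$, their difference in degree $n$ takes values in $P_R$ and is
killed by $\gamma$. So they are equal.

Put $F(1)=1$, and suppose $F$ is constructed as a coalgebra morphism below degree
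$n$. For a hypergraph $h$ of degree $n$, the element $w=(F\te F)\rD h$ is a
cocycle. As $\psi$ is additive, Lemma \ref{lem:int}a applies with $f=\psi(h)$.
Add an element of $P_R$ to the resulting $y$ so that $\gamma(y)=\gamma'(h)$, and
put $F(h)=y$.

This gives a coalgebra morphism $F$. Extend $\gamma,\gamma'$ to unital algebra
morphisms $B_R\to R\oplus Y$. The coalgebra morphisms $F\mu$ and $\mu(F\te F)$ then
have the same composites with $\zeta$ and $\gamma$. So they are equal.

b. The proof is the same, omitting $\zeta$ and using Lemma \ref{lem:int}c.
\end{proof}

By Lemma \ref{lem:int} the hypotheses on $\gamma$ survive extension of scalars. By
uniqueness $F$ commutes with such extension.

\section{Cointeraction in characteristic zero}\label{sec:zero}

Over a field $\kk$ of characteristic zero we define $\delta'$ by logarithms of
characters, and compute it in examples.

\subsection{The coproduct}
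Let $\eul=\log\id=\sum_{n\geq1}\frac{(-1)^{n-1}}{n}(\id-\eta\eps)^{*n}$ be the
Eulerian idempotent. It is the identity on primitive elements. As $B_\kk$ is
commutative, it vanishes on $(B_\kk^+)^2$, see \cite[Sec.~4]{Fo22}. For a
character $c$ we have $\log c=c\,\eul$, and $\log c$ determines $c$.

By the \emph{weight} we mean either the trivial grading, with everything in
weight $0$, or for $H^\circ$ the grading by the number of edges. The component of
weight $m$ of a functional $f$ is written $f_m$.

\begin{proposition}\label{pro:zero}
Let $\omega$ be a character of $B_\kk$. Suppose that for each weight $m$ which
occurs, there is a primitive element $q_m$ of weight $m$ with $\omega(q_m)=1$.
Then $(B_\kk,\mu,\Delta')$ is a double bialgebra with counit $\omega$, in such a
way that all $\phi_c$ preserve the weight.
\end{proposition}

\begin{proof}
Let $K$ be the quotient of $\Prim B_\kk$ by the span of the $q_m$. Let
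$\kappa:B_\kk^+\to K$ be $\eul$ followed by a linear, weight preserving extension
of the quotient map. The map
\[ \big(((\log\omega)_m)_m,\ \kappa\big):\ B_\kk^+\longrightarrow
Y=\Big(\bigoplus_m\kk\Big)\oplus K \]
vanishes on products and is bijective on primitive elements. Give $Y$ the zero
product. By Proposition \ref{pro:univ}b, each character $c$ of $B_S$ determines
an endomorphism $\phi_c$ with
\begin{equation}\label{eq:phi0}
(\log\omega)_m\,\phi_c=(\log c)_m,\qquad \kappa\phi_c=c(q_0)\,\kappa .
\end{equation}

We use the uniqueness in that proposition repeatedly. Let $r$ be an indeterminate
and let $\theta$ multiply weight $m$ by $r^m$. Then $\phi_c\theta$ and
$\theta\phi_c$ have the same composite to $Y$. So they are equal, and $\phi_c$
preserves the weight. Clearly $\phi_\omega=\id$. Summing \eqref{eq:phi0} over $m$
gives $\log(\omega\phi_c)=\log c$, so $\omega\phi_c=c$.

The primitive elements $\phi_c(q_0)$ and $c(q_0)q_0$ have the same image in $Y$,
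and so are equal. Hence
\begin{align*}
\kappa\phi_b\phi_c&=b(q_0)c(q_0)\,\kappa=(b\phi_c)(q_0)\,\kappa,\\
(\log\omega)_m\,\phi_b\phi_c&=(\log b)_m\,\phi_c=(\log(b\phi_c))_m .
\end{align*}
So $\phi_b\phi_c=\phi_{b\phi_c}$, and Lemma \ref{lem:crit} applies.
\end{proof}

With the trivial weight, this proves sufficiency in Theorem \ref{thm:A}b for
fields of characteristic zero.

\begin{proof}[Proof of Theorem \ref{thm:B} in characteristic zero]
Take the number of edges as the weight, and let
\begin{equation}\label{eq:choice}
\omega=\beta,\qquad q_m=\bullet_m,\qquad
\kappa(x)=\sum_{g\text{ irreducible}}g^*(\eul x)\,\hat g .
\end{equation}
Extend the resulting $\delta'$ multiplicatively by $\delta'(\emp)=1\te\emp$. This
is a coaction on $\kk\te H$. Each $\phi_c$ fixes $\emp$ and preserves the number
of edges. So it commutes with the coproduct \eqref{eq:H} and its counit, which is
\eqref{eq:coint}.
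\end{proof}

\begin{remark}
In characteristic zero a commutative Hopf algebra which is cofree is a shuffle
algebra, see \cite{FP}. So are quasi-shuffle algebras \cite{Ho}, and the
quasi-shuffle algebra of a commutative bialgebra is a double bialgebra
\cite[Sec.~1.3]{Fo22}. The mere existence of some $\delta'$ over $\QQ$ may
therefore also be deduced from Proposition \ref{pro:pres} and these results.
\end{remark}

\subsection{Examples}
We use the choices \eqref{eq:choice}. From \eqref{eq:phi0} we get
$\delta'(\bullet_m)=\bullet_m\te\bullet_m$. For the element $q$ of Example
\ref{ex:q} we get
\[ \delta'(q)={\bullet_0}\te(q-{\bullet_2})+q\te{\bullet_2} . \]

The series $T(y)=\sum_{n\geq1}T_ny^n/n!$ satisfies
$\Delta'T(y)=T(y)\te1+\exp(y\,{\bullet_0})\te T(y)$ and $\beta(T(y))=y$. With
$a=c(\bullet_0)$, the assignment
\[ \bullet_0\mapsto a\,{\bullet_0},\qquad T(y)\mapsto c(T(y))\,\frac{T(ay)}{ay} \]
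gives a coalgebra endomorphism of the span of hypergraphs with at most one edge.
It preserves the weight, and its composite with $\beta$ is $c$. As $\kappa$
vanishes on this span, the endomorphism satisfies \eqref{eq:phi0}. By the
uniqueness argument for Proposition \ref{pro:univ} it is the restriction of
$\phi_c$. Thus
\[ \delta'(T_n)=\sum_{j=1}^n\frac1{n-j+1}\binom nj\,
{\bullet_0^{\,n-j}}\,T_j\te T_{n-j+1}, \]
which gives Example \ref{ex:intro}.

\section{Cointeraction over the integers}\label{sec:int}

Over a general ring there is no logarithm, and we use polynomial families of
characters instead. We prove the following.

\begin{theorem}\label{thm:ring}
Let $R$ be any commutative ring, and $\omega$ a character of $B_R$ taking the
value $1$ on some element of $P_R$. Then $(B_R,\mu,\Delta')$ is a double bialgebra
with counit $\omega$.
\end{theorem}

This gives the remaining sufficiency in Theorem \ref{thm:A}b. Together with
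Example \ref{ex:q} it gives Theorem \ref{thm:A}a. The proof is at the end of the
section.

\subsection{Curves and frames}
A \emph{curve} is an algebra morphism $\gamma=\gamma(\tau):B_R\to R[\tau]$ which
specializes to $\eps$ at $\tau=0$. Curves form a group under convolution, and
their values on a primitive element add. Substituting for $\tau$ a polynomial
without constant term gives a new curve.

\begin{definition}
A \emph{frame} is a family of curves $(\gamma_i)_{i\in J}$ such that each element
of $B_R^+$ is killed by all but finitely many $\gamma_i$, and the multiplicative
map
\[ \gamma=(\gamma_i(\tau_i))_{i\in J}:\ B_R^+\longrightarrow
Y=\bigoplus_{i\in J}\tau_iR[\tau_i] \]
is bijective on $P_R$. It is \emph{graded} if $\gamma$ preserves degrees for
suitable $d_i=\deg\tau_i\geq1$.
\end{definition}

Proposition \ref{pro:univ}a applies to any frame. So for two frames
$\gamma,\gamma'$ with the same index set, there is an endomorphism $F$ with
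$\zeta F=\zeta$ and $\gamma'F=\gamma$. It is an automorphism, by uniqueness and
symmetry, and it preserves $P_R$.

\begin{remark}
Frames do not come from freeness alone. In positive characteristic a
cocommutative Hopf algebra which is free as an algebra need not be freely
generated by a subcoalgebra; see N.~Kuhn \cite{Ku}, who studies this question over
perfect fields. Over $\ZZ$ we use in addition that $B$ is a polynomial ring, and
Lemma \ref{lem:rank}.
\end{remark}

\subsection{A graded frame}
The next lemma is classical \cite[Sec.~4]{MM}.

\begin{lemma}\label{lem:MM}
Let $x\in B_{\FF_p}$ be primitive, with $h^*(x)=0$ for all connected $h$. Then
$x=y^p$ for a primitive element $y$.
\end{lemma}

\begin{proof}
For connected $h$ the map $D_h=(\id\te h^*)\Delta'$ is a derivation, and $D_hx=0$.
For connected $h'$ with $\deg h'\leq\deg h$, the value $D_hh'$ is $1$ if $h'=h$ and
$0$ otherwise. Suppose some partial derivative $\partial x/\partial h$ is non-zero,
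and take such an $h$ of largest degree. The chain rule gives
$D_hx=\partial x/\partial h\neq0$, a contradiction. So $x=y^p$ for some $y$. As
$(\rD y)^p=\rD x=0$ in a domain, $y$ is primitive.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $M$ be a free abelian group of rank $r\geq2k$, generated by a subgroup $L$ and
elements $\alpha_1,\dots,\alpha_k$. Then $M$ has a basis
$\alpha_1+l_1,\dots,\alpha_k+l_k,l_{k+1},\dots,l_r$ with all $l_i\in L$.
\end{lemma}

\begin{proof}
As $M/L$ has $k$ generators, the Smith normal form gives a basis $b_1,\dots,b_r$ of
$M$ with $b_{k+1},\dots,b_r\in L$. Then $b_1,\dots,b_k$ generate $M/L$. Add
combinations of these to $b_{k+1},\dots,b_{2k}$ so that $b_{k+i}\equiv\alpha_i$
modulo $L$. Then add combinations of the new $b_{k+1},\dots,b_{2k}$ to
$b_1,\dots,b_k$ to bring the latter into $L$.
\end{proof}

\begin{proposition}\label{pro:frame}
There is a graded frame over $\ZZ$. Its index set is infinite.
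\end{proposition}

\begin{proof}
Let $P_n$ be the part of $P$ of degree $n$. It has rank $r_n$. We construct
characters $a_i$ and integers $d_i$, finitely many for each value of $d_i$, such
that:
\begin{itemize}
\item $a_i$ vanishes in the degrees not divisible by $d_i$,
\item for each $n$, the $a_i$ with $d_i\mid n$ restrict to a basis of $P_n^*$.
\end{itemize}
The curves $\gamma_i(h)=a_i(h)\tau^{\deg h/d_i}$ then form a graded frame. There are
infinitely many, since the $r_n$ are unbounded.

\smallskip\noindent
1. A character may be given arbitrary values on connected hypergraphs. Suppose the
$a_i$ with $d_i<n$ are defined below degree $n$, and the conditions hold there. Give
them the provisional value $0$ on the connected hypergraphs of degree $n$. Let
$\alpha_1,\dots,\alpha_k\in P_n^*$ be the restrictions of those with $d_i\mid n$. At
most $r_d$ indices have $d_i=d$, so $2k\leq r_n$ by Lemma \ref{lem:rank}. Let
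$L\sus P_n^*$ be spanned by the restrictions of the $h^*$, with $h$ connected of
degree $n$.

\smallskip\noindent
2. We claim that $L$ and $\alpha_1,\dots,\alpha_k$ generate $P_n^*$. If not, there is
a prime $p$ and a non-zero $x\in\FF_p\te P_n\sus P_{\FF_p}$ killed by all of them.
By Lemma \ref{lem:MM} we have $x=y^p$, with $y$ primitive of degree $n/p$. The ring
$\Lambda_{\FF_p}[s]$ is reduced, so $\zeta(y)=0$. Thus $y\in\FF_p\te P_{n/p}$ by
Lemma \ref{lem:int}b. By induction $a_i(y)\neq0$ for some $i$ with $d_i\mid n/p$.
Then $a_i(x)=a_i(y)^p\neq0$, a contradiction.

\smallskip\noindent
3. Apply Lemma \ref{lem:basis}, and write each $l_j$ as an integer combination of the
$h^*$. For $j\leq k$, use the coefficients as the final values of the corresponding
character on the connected hypergraphs of degree $n$. For $j>k$, use them as the
values of a new character $a_i$ with $d_i=n$, vanishing in degrees $1,\dots,n-1$. The
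conditions now hold in degree $n$.
\end{proof}

\subsection{A frame through a given character}

\begin{proposition}\label{pro:through}
Let $\omega$ be as in Theorem \ref{thm:ring}. There is a frame over $R$, one of whose
curves specializes to $\omega$ at $\tau=1$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a graded frame, extended to $R$, and let $x\in P_R$ have
$\omega(x)=1$. Choose an index $o$ with $\gamma_o(x)=0$, and put $d=d_o$. Let
$x_k\in P_R$ be the element with $\gamma(x_k)=\tau_o^k$. It is homogeneous of degree
$kd$.

\smallskip\noindent
1. We reduce to the case $\omega(x_1)=1$. The element $x'=x_1+(1-\omega(x_1))x$ has
$\omega(x')=1$ and $\gamma_o(x')=\tau$. For $i\neq o$ let $f_i=\gamma_i(x')$; almost
all of these polynomials are zero. Put
\[ \gamma_o'=\gamma_o,\qquad
\gamma_i'(\tau)=\gamma_i(\tau)*\gamma_o(-f_i(\tau))\quad(i\neq o). \]
On $P_R$ we have $\gamma'=(\id+N)\gamma$, where $N$ sends $\tau_o^k$ to
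$\sum_{i\neq o}(-f_i(\tau_i))^k$ and kills the other summands of $Y$. As $N^2=0$, the
family $\gamma'$ is a frame, and $\gamma'(x')=\tau_o$.

The automorphism $F$ with $\zeta F=\zeta$ and $\gamma'F=\gamma$ therefore sends $x_1$
to $x'$, and $\omega F(x_1)=1$. Composing a frame through $\omega F$ with $F^{-1}$
gives a frame through $\omega$. So we may replace $\omega$ by $\omega F$.

\smallskip\noindent
2. Let $\rho$ be the endomorphism with $\zeta\rho=\eps$, $\gamma_o\rho=\gamma_o$, and
$\gamma_i\rho=\eps$ for $i\neq o$. It fixes every $x_k$. Let $a_o$ be $\gamma_o$ at
$\tau=1$. For $0<\deg h\leq d$ we have $\rho(h)=a_o(h)x_1$. Indeed, by induction $\rho$
vanishes in lower positive degrees, so $\rho(h)\in P_R$, and both sides have the same
image under $\gamma$. Hence $\omega\rho=a_o$ in degrees $\leq d$.

Define a curve $\nu$ by its values on connected hypergraphs:
\[ \nu(h)=\gamma_o(h)+\big(\omega\rho(h)-a_o(h)\big)\tau . \]
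At $\tau=1$ it is $\omega\rho$. The first summand has $\tau$-degree $\deg h/d$ or is
zero. The second is non-zero only if $\deg h/d>1$. So $\nu-\gamma_o$ has $\tau$-degree
less than $k$ on elements of degree $kd$. In particular $\nu(x_k)$ is monic of degree
$k$, and these polynomials form a basis of $\tau R[\tau]$.

\smallskip\noindent
3. Let $\alpha$ be the curve $h\mapsto\omega(h)\tau^{\deg h}$. Replace $\gamma_o$ by
\[ \alpha*(\alpha\rho)^{-1}*\nu , \]
the inverse being for convolution. At $\tau=1$ this curve is $\omega$, and on $x_k$ it
takes the value $\nu(x_k)$. The other curves are unchanged, and they kill the $x_k$. So
the new map $P_R\to Y$ is block triangular with invertible diagonal blocks, and the new
family is a frame.
\end{proof}

\subsection{The coproduct}
The rule for the distinguished curve below is modeled on the internal coproduct of
quasi-symmetric functions.

\begin{proof}[Proof of Theorem \ref{thm:ring}]
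Take a frame $\gamma$ such that $\gamma_o$ is $\omega$ at $\tau=1$. Let $q\in P_R$ have
$\gamma(q)=\tau_o$, so that $\omega(q)=1$. By Proposition \ref{pro:univ}a we may define
endomorphisms, and check identities between them, by composing with $\zeta$ and the
$\gamma_i$.

For $r$ in an $R$-algebra $S$, define the endomorphism $\sigma_r$ of $B_S$ by
\[ \zeta(s)\sigma_r=\zeta(rs),\qquad\gamma_i(\tau)\sigma_r=\gamma_i(r\tau)\quad(i\in J). \]
Then $\sigma_r\sigma_{r'}=\sigma_{rr'}$, $\sigma_1=\id$, $\sigma_0=\eta\eps$ and
$\sigma_r(q)=rq$. For a character $c$ of $B_S$ we get a curve $c\sigma_\tau$, by working
over $S[\tau]$. Define $\phi_c$ by
\[ \gamma_o(\tau)\phi_c=c\sigma_\tau,\qquad
\gamma_i(\tau)\phi_c=\gamma_i(c(q)\tau)\quad(i\neq o),\qquad
\zeta(s)\phi_c=\zeta(c(q)s). \]

We verify \eqref{eq:crit}. Since $\omega\sigma_\tau=\gamma_o(\tau)$, we have
$\phi_\omega=\id$. Putting $\tau=1$ gives $\omega\phi_c=c$. Next
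$\phi_c\sigma_r=\sigma_r\phi_c$: both have the composite $c\sigma_{r\tau}$ with
$\gamma_o$, and both rescale $\zeta$ and the other curves by $rc(q)$. Therefore
\[ \gamma_o(\tau)\phi_b\phi_c=b\sigma_\tau\phi_c=(b\phi_c)\sigma_\tau . \]
Finally $\phi_c(q)=c(q)q$, as both are in $P_S$ and have the same image under $\gamma$.
So $\phi_b\phi_c$ rescales $\zeta$ and the other curves by $b(q)c(q)=(b\phi_c)(q)$. Hence
$\phi_b\phi_c=\phi_{b\phi_c}$, and Lemma \ref{lem:crit} applies.
\end{proof}

\section{Obstructions}\label{sec:obs}

We prove the negative parts of the theorems. In this section
$(B_\kk,\mu,\Delta',\delta')$ is a double bialgebra over a field, with counit $\omega$.
Let $S$ be the polynomial ring $B_\kk$, regarded as the left tensor factor. Let $\phi$ be
the $S$-linear extension of $\delta'$, a bialgebra endomorphism of $B_S$. One counit axiom
reads
\begin{equation}\label{eq:generic}
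\omega\phi(x)=x\in S\qquad\text{for }x\in B_\kk .
\end{equation}
The other says that $\phi$ becomes the identity when $\omega$ is applied to its
coefficients.

\subsection{The possible counits}

\begin{proof}[Proof of necessity in Theorem \ref{thm:A}b]
The map $\phi$ preserves $\Prim B_S=S\te\Prim B_\kk$. By \eqref{eq:generic}, the character
$\omega$ does not vanish on $\Prim B_\kk$. This settles characteristic zero.

Let $\kk$ have characteristic $p>0$, and let $x\in P_\kk$. Then $x\te x^p$ is a cocycle
killed by $\zeta\te\zeta$, so it equals $\rD y$ for some $y$, by Lemma \ref{lem:int}a. The
morphism $\zeta\phi$ is additive. Hence, with $f=\zeta\phi(x)$, the polynomial
$f(s)f(s')^p$ is symmetric in $s$ and $s'$.

Suppose $f\neq0$, of degree $m\geq1$ and with leading coefficient $a$. The coefficient of
$s^m(s')^{pm}$ is $a^{p+1}$, which is non-zero since $\Lambda_S$ is reduced. The coefficient
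of $s^{pm}(s')^m$ is zero. This contradicts symmetry. So $\phi$ maps $P_\kk$ into
$P_S=S\te P_\kk$. By \eqref{eq:generic}, the character $\omega$ does not vanish on $P_\kk$.

Over $\ZZ$, reduction modulo each prime now shows that the ideal $\omega(P)$ is all of
$\ZZ$.
\end{proof}

\begin{example}
The counit of the extraction-contraction coproduct in \cite{EF} is the indicator of having
no edges. This is $\zeta$ at $s=1$, $t=0$. So it is the counit of a double bialgebra
structure on $(\kk\te H^\circ,\mu,\Delta')$ exactly when $\kk$ has characteristic zero.
\end{example}

\subsection{Empty edges}
From now on $B=H^\circ$.

\begin{proof}[Proof of Theorem \ref{thm:B} in characteristic $p$]
Suppose $\delta'$ extends, so that $\phi$ is a bialgebra endomorphism of $S\te H$.

\smallskip\noindent
1. A group-like element of $S\te H$ has degree zero in the grading by vertices, and so is a
power of $\emp$. By the counit axiom $\phi(\emp)=\emp$. Let $\pi:S\te H\to S[\emp]$ kill all
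hypergraphs with a vertex. Then $\pi\phi=\pi$. The coproduct \eqref{eq:H} followed by
$\id\te\pi$ sends $h\in H^\circ$ to $h\te\emp^{|E|}$. Hence $\phi$ preserves the number of
edges on $B_S$.

\smallskip\noindent
2. In $B_\kk$ we have $\rD T_n=\sum_{0<a<n}\binom na\,{\bullet_0^a}\te T_{n-a}$. So
$T_{p^i}$ is primitive, and for $i\neq j$
\[ \rD T_{p^i+p^j}={\bullet_0^{p^i}}\te T_{p^j}+{\bullet_0^{p^j}}\te T_{p^i}. \]
Let $\psi:B_S\to S[s]$ be $\zeta\phi$ at $t=1$. Put $f=\psi(\bullet_0)$, $f_i=f^{p^i}$ and
$L_i=\psi(T_{p^i})$. The polynomial $f$ has no constant term, and is non-zero by the counit
axiom. So the $f_i$ are linearly independent over the fraction field of $S$.

By additivity, $f_i(s)L_j(s')+f_j(s)L_i(s')$ is symmetric in $s$ and $s'$. Hence $L_i$ is in
the span of $f_i$ and $f_j$ for every $j\neq i$, so $L_i=a_if_i$ for a scalar $a_i$. Symmetry
then gives $a_i=a_j$. Thus $L_i=L_0f^{p^i-1}$, and the coefficients of all the $L_i$ together
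involve only finitely many variables of $S$.

\smallskip\noindent
3. By part 1, $\phi(T_{p^i})$ is a primitive element with one edge. The map $\zeta$ is
injective on such elements, since every $\hat g$ has at least two edges. So on these elements
$\omega$ factors through $\zeta$, and $\omega\phi(T_{p^i})$ is a $\kk$-linear combination of
the coefficients of $L_i$. By \eqref{eq:generic} it is the variable $T_{p^i}$. For large $i$
this contradicts part 2.
\end{proof}

\subsection{Coproducts of contraction type}
For a finite set $X$, let $\mathbf H[X]$ be the vector space spanned by the hypergraphs with
vertex set $X$. For $U\sus X$ let $\Delta'_U(h)=h|_U\te h/U$.

\begin{definition}\label{def:contr}
The coproduct $\delta'$ is of \emph{contraction type} if for each hypergraph $h$ on $V$ and
each partition $\pi$ of $V$ there is an element $\delta_\pi(h)\in B_\kk\te\mathbf H[\pi]$,
such that:
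\begin{itemize}
\item $\delta'(h)=\sum_\pi\delta_\pi(h)$, on passing to isomorphism classes,
\item if $\pi=\pi_1\sqcup\pi_2$ and $U$ is the union of the parts in $\pi_1$, then
\[ (\id\te\Delta'_{\pi_1})\,\delta_\pi(h)=
m_{13,2,4}\big(\delta_{\pi_1}(h|_U)\te\delta_{\pi_2}(h/U)\big). \]
\end{itemize}
\end{definition}

In words, the cointeraction holds one partition at a time. The extraction-contraction
coproducts of \cite{EF,Fo-Hyp} have the corresponding property for their first coproducts.
In the setting of species, Foissy \cite{Fo26} has shown that not every combinatorial twisted
bialgebra can be made a combinatorial twisted double bialgebra. The argument below is in the
same spirit, and allows arbitrary coefficients and counit.

\begin{proof}[Proof of Theorem \ref{thm:C}a]
A single vertex has only one partition, so $\delta'(\bullet_k)=\sum_ja_{kj}\te\bullet_j$ with
$a_{kj}\in S$. Let $A_k=\sum_ja_{kj}t^j$. These polynomials are non-zero by the counit axiom.

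Let $h$ have the edge $\{a,b\}$ and $k$ copies of $\{a\}$, and let $\pi$ be the partition into
singletons. The two ways to split $\pi$ into non-empty parts give
${\bullet_k}\te{\bullet_1}$ and ${\bullet_0}\te{\bullet_{k+1}}$. In the identity of Definition
\ref{def:contr}, apply $t^{|E|}$ to the last two factors and multiply. The left side gives the
same result for both splittings. Hence
\[ A_kA_1=A_0A_{k+1}\quad\text{in }S[t]. \]
By induction each $A_k$ involves only those variables of $S$ which occur in $A_0$ or $A_1$. But
by \eqref{eq:generic}, the sum $\sum_ja_{kj}\,\omega(\bullet_j)$ is the variable $\bullet_k$, for
every $k$.
\end{proof}

\subsection{Non-negative coefficients}

\begin{proof}[Proof of Theorem \ref{thm:C}b]
We may take $\kk=\RR$. Suppose all coefficients of $\delta'$ are non-negative.

\smallskip\noindent
1. A primitive element with non-negative coefficients is a combination of the $\bullet_j$. So
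again $\delta'(\bullet_k)=\sum_ja_{kj}\te\bullet_j$, now with non-negative coefficients in each
$a_{kj}$. Let
\[ X_k=\sum_ja_{kj},\qquad X_k'=\sum_jj\,a_{kj}. \]
The counit axiom gives $\omega(X_k)=1$ and $\omega(X_k')=k$. So $X_k\neq0$, and
$D=X_0X_1'-X_1X_0'\neq0$.

By \eqref{eq:generic} the variable $\bullet_k$ occurs in $X_k$. Hence there are $k\geq4$ and a
variable $g$ which occurs in $X_k$, but not in any $a_{ij}$ with $i<k$. Let $c$ be a character
with positive values on all variables, and $c(D)\neq0$. Let $c(g)\to\infty$, keeping the other
values fixed. Write $u_i=c(X_i)$ and $v_i=c(X_i')$. For $i<k$ these numbers are constant. Moreover
$u_k\to\infty$, and $v_k/u_k$ tends to a finite limit $\ell$, being a bounded rational function of
$c(g)$.

\smallskip\noindent
2. Consider the functionals $y=\sum_j\bullet_j^*$ and $y'=\sum_jj\,\bullet_j^*$, and their
commutators for convolution. Order the $n$ vertices of a hypergraph, and let $m_i$ be the number
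of edges whose last vertex is the $i$'th. Then $[y,y']$ is supported on $n=2$, where it is the sum
of $m_2-m_1$ over all orders. This is twice the number of edges of size two. Similarly
$[y,[y,y']]$ is supported on $n=3$, where it is the sum of $m_3-2m_2+m_1$. An edge of size one,
two or three contributes $0$, $0$ or $6$.

So both functionals are non-negative on all hypergraphs. Put $u=y\phi_c$ and $v=y'\phi_c$. As
$\phi_c$ is a coalgebra morphism with non-negative coefficients, $[u,v]$ and $[u,[u,v]]$ are
non-negative as well. On hypergraphs with two and three vertices respectively, they depend only
on the values $u(\bullet_i)=u_i$ and $v(\bullet_i)=v_i$.

\smallskip\noindent
3. Let $i$ be $0$ or $1$. Take an edge $\{a,b\}$, with $i$ singleton edges at $a$ and $k-1$ at $b$.
The sequences $(m_1,m_2)$ are $(i,k)$ and $(k-1,i+1)$. The value of $[u,v]$ is
$u_iv_k-v_iu_k+O(1)$. Hence $v_i\leq\ell u_i$.

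Next take edges $\{a,b\}$ and $\{a,b'\}$, with $i$ singleton edges at $a$ and $k-1$ at each of
$b,b'$. The sequences $(m_1,m_2,m_3)$ are
\[ (i,k,k),\qquad(k-1,i+1,k),\qquad(k-1,k-1,i+2), \]
each twice. As $i+2<k$, the value of $[u,[u,v]]$ is $2u_k(v_iu_k-u_iv_k)+O(u_k)$. Hence
$v_i\geq\ell u_i$.

So $v_0=\ell u_0$ and $v_1=\ell u_1$, contradicting $c(D)\neq0$.
\end{proof}

\subsection{Questions}
The integral coproduct of Theorem \ref{thm:A} is defined recursively, and depends on the choice
of a frame. We have no closed formula for it.

\begin{question}
Is there an integral $\delta'$ with counit $\beta$, whose coefficients are given by a signed
enumeration?
\end{question}

Our proof of Theorem \ref{thm:C} uses multiple edges, and does not apply to the two quotients.

\begin{question}
Does Theorem \ref{thm:C}b hold for $H^s$ and $H^f$?
\end{question}

\end{document}
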